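\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BO}{\mathbb{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fu}{\mathfrak{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\back}{\backslash}

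\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A linear algebra proof of Wan's identity]{A linear algebra proof of Wan's relative trace formula identity for non-tempered spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan's identity compares the relative trace formula of a non-tempered spherical variety $G/H$ with that of a tempered spherical variety of a Levi subgroup. We give a short proof for all 27 models of his theorem, without classifying double cosets or computing their stabilizers. The main observation is that the elements of $\Fh^\perp$ have large eigenspaces, while regular elements do not. The proof works for every parabolic subgroup with the given Levi factor.
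\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ with adele ring $\BA$, and write $[Y]=Y(k)\back Y(\BA)$ for a $k$-group $Y$. Let $H\subset G$ be split connected reductive groups over $k$ such that a Borel subgroup $B$ of $G$ has an open orbit on $G/H$. The spherical variety $G/H$ is called tempered when the stabilizer of this orbit is $B$ itself. When it is not tempered, one expects the period over $[H]$ to be governed by a tempered period on a Levi subgroup.

Jacquet and Rallis \cite{JR1,JR2} proved a comparison of this kind for $\GL_{2n}/\Sp_{2n}$. Jiang, Mao and Rallis then treated three models involving $G_2$ and the model $\Sp_{4n}/\Sp_{2n}\times\Sp_{2n}$; see \cite{J,JMR} and the references in \cite{W}. Recently Wan \cite{W} explained these comparisons by relative Langlands duality and extended them to a list of 27 models. His proof goes through the orbits of $H$ on a flag variety, model by model. In this paper we replace those computations by three short arguments in linear algebra.

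\subsection{The main results}

Table \ref{table} lists the models, numbered as in \cite[Table 1]{W}. The Levi subgroup $L\subset G$ is the group in the last column times copies of $\GL_1$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
No. & $G$ & $H$ & $L$, without $\GL_1$ factors\\
\hline
1 & $\GL_{2a+2r}$ & $\GL_a\times\GL_{a+2r}$ & $\GL_{2a}$\\
2 & $\GL_{2a+2r+1}$ & $\GL_a\times\GL_{a+2r+1}$ & $\GL_{2a+1}$\\
3 & $\GL_{2n}$ & $\Sp_{2n}$ & $\GL_n\times\GL_n$\\
4 & $\Sp_{4m+2r}$ & $\Sp_{2m}\times\Sp_{2m+2r}$ & $\GL_{2m}$\\
5 & $\Sp_{2n}$ & $\Sp_{2n-2}\times\GL_1$ & $\Sp_4$\\
6 & $\SO_{2m+2r+1}$ & $\SO_m\times\SO_{m+2r+1}$ & $\SO_{2m+1}$\\
7 & $\SO_{2m+2r}$ & $\SO_m\times\SO_{m+2r}$ & $\SO_{2m+2}$\\
8 & $\SO_{4n}$ & $\GL_{2n}$ & $\GL_{2n}$\\
9 & $\SO_{4n+2}$ & $\GL_{2n+1}$ & $\GL_{2n}$\\
10 & $\SO_7$ & $G_2$ & $\GL_2\times\SO_3$\\
11 & $\SO_8$ & $G_2$ & $\GL_2\times\SO_4$\\
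12 & $G_2$ & $\SL_3$ & $\GL_2$\\
13 & $\GSO_{10}$ & $\GSpin_7$ & $\GL_2\times\GSO_6$\\
14 & $\SO_9$ & $\Spin_7$ & $\GL_2\times\SO_5$\\
15 & $\GL_{2n+2}\times\GL_2$ & $\GL_{2n}\times\GL_2$ & $\GL_4\times\GL_2$\\
16 & $\GL_{2n+1}\times\GL_2$ & $\GL_{2n-1}\times\GL_2$ & $\GL_5\times\GL_2$\\
17 & $\Sp_{2p+2}\times\Sp_2$ & $\Sp_2\times\Sp_{2p}$ & $\Sp_4\times\Sp_2$\\
18 & $\Sp_{2p+2}\times\Sp_{2q+2}$ & $\Sp_2\times\Sp_{2p}\times\Sp_{2q}$ & $\Sp_4^2$\\
19 & $\Sp_{2p+4}\times\Sp_4$ & $\Sp_{2p}\times\Sp_4$ & $\Sp_8\times\Sp_4$\\
20 & $\GL_{p+2}\times\Sp_{2q+2},\ p\le3$ & $\GL_p\times\SL_2\times\Sp_{2q}$ & $\GL_{p+2}\times\Sp_4$\\
21 & $\GL_{2p+2}\times\Sp_{2q+2}$ & $\GL_{2p}\times\SL_2\times\Sp_{2q}$ & $\GL_4\times\Sp_4$\\
22 & $\GL_{2p+3}\times\Sp_{2q+2}$ & $\GL_{2p+1}\times\SL_2\times\Sp_{2q}$ & $\GL_5\times\Sp_4$\\
23 & $\Sp_4\times\Sp_{2p+2}\times\Sp_2$ & $\Sp_2^2\times\Sp_{2p}$ & $\Sp_4^2\times\Sp_2$\\
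24 & $\Sp_4\times\Sp_{2p+2}\times\Sp_{2q+2}$ & $\Sp_2^2\times\Sp_{2p}\times\Sp_{2q}$ & $\Sp_4^3$\\
25 & $\Sp_{2p+2}\times\Sp_2^2$ & $\Sp_{2p}\times\Sp_2$ & $\Sp_4\times\Sp_2^2$\\
26 & $\Sp_{2p+2}\times\Sp_{2q+2}\times\Sp_2$ & $\Sp_{2p}\times\Sp_{2q}\times\Sp_2$ & $\Sp_4^2\times\Sp_2$\\
27 & $\Sp_{2p+2}\times\Sp_{2q+2}\times\Sp_{2r+2}$ & $\Sp_{2p}\times\Sp_{2q}\times\Sp_{2r}\times\Sp_2$ & $\Sp_4^3$\\
\hline
\end{tabular}
\medskip
\caption{The models}\label{table}
\end{table}

The embeddings are recalled in Section 3. In each model the connected center of $L$ lies in $HZ_G$. Hence every parabolic subgroup $Q=LU$ with Levi factor $L$ is defined by a cocharacter of $H$. It follows that $H_Q=H\cap Q$ is a parabolic subgroup of $H$, with Levi factor $H_L=H\cap L$ and unipotent radical $U_H=H\cap U$.

Fix such a $Q$, and a maximal compact subgroup $K_H$ with $H(\BA)=K_HH_Q(\BA)$. We normalize measures so that $dh=\delta_{H_Q}(l)\,d\kappa\,dl\,du$ for $h=\kappa lu$, and so that $[Y]$ has volume one when $Y$ is unipotent. Choose a maximal unipotent subgroup $N_L\subset L$ and a generic character $\xi_L$ of $[N_L]$, and pull $\xi_L$ back to $N=N_LU$. For Schwartz functions $f$ on $G(\BA)$ and $f'$ on $L(\BA)$, put
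$$I(f)=\int_{[N]}\int_{[H]}K_f(h,n)\xi_L(n)\,dh\,dn,\qquad
J(f')=\int_{[N_L]}\int_{[H_L]}K_{f'}(h,n)\xi_L(n)\,dh\,dn,$$
where $K_f(x,y)=\sum_{\gamma\in G(k)}f(x^{-1}\gamma y)$, and similarly for $f'$. For a character $\chi$ of $[L]$, the transfer of $f$ is
$$\CF_\chi(f)(l)=\chi(l)\int_{U(\BA)}\int_{K_H}f(\kappa lu)\,d\kappa\,du.$$

\begin{defn}
Let $F=k_v$ with $v$ finite. A \emph{cusp form} on a reductive group $M(F)$ is a function in $C_c^\infty(M(F))$ whose integral vanishes over every coset of the unipotent radical of every proper parabolic subgroup. For a function $f$ on $G(F)$ write $f^U(g)=\int_{U(F)}f(gu)\,du$. We call $f\in C_c^\infty(G(F))$ \emph{$L$-cuspidal} if $l\mapsto f^U(gl)$ is a cusp form on $L(F)$ for every $g\in G(F)$. A Schwartz function on $G(\BA)$ is \emph{locally $L$-cuspidal} if it is a finite sum of products $f_v\otimes f^v$ with $f_v$ $L$-cuspidal. The place $v$ may depend on the summand.
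\end{defn}

This class contains the locally $L$-supercuspidal functions of \cite{W}, by Lemma \ref{test functions}. So the following statement contains the main theorem of \cite{W}, Theorem 1.3 there.

\begin{thm}\label{main theorem}
Let $(G,H,L)$ be any model in Table \ref{table}, let $Q$ be any parabolic subgroup with Levi factor $L$, and let $\chi$ be any character of $[L]$ extending $\delta_{H_Q}$. Then
$$I(f)=J(\CF_\chi(f))$$
for every locally $L$-cuspidal Schwartz function $f$ on $G(\BA)$.
\end{thm}

We now describe the proof. Subgroups, subalgebras and subspaces are taken over $k$ unless we say otherwise. Give $\Fg$ the trace form $\pair{\ ,\ }$ of its defining representation. Let $P$ be a $G(k)$-conjugate of $Q$, with unipotent radical $U_P$ and Levi quotient $L_P$. Since $\Fu_P^\perp=\Fp$, the form induces a nondegenerate form on $\Fl_P=\Fp/\Fu_P$. Put
$$\Fs_P=\text{the image of }\Fh^\perp\cap\Fp\text{ in }\Fl_P.$$
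From $(\Fh\cap\Fp)^\perp\cap\Fp=(\Fh^\perp+\Fu_P)\cap\Fp=(\Fh^\perp\cap\Fp)+\Fu_P$ we get
\begin{equation}\label{duality}
\Fs_P^\perp=\text{the image of }\Fh\cap\Fp\text{ in }\Fl_P.
\end{equation}
An element of a reductive Lie algebra is \emph{regular} if the dimension of its centralizer is the rank. It need not be semisimple.

\begin{defn}\label{relevant}
We call $P$ \emph{relevant} if the following hold.
\begin{enumerate}
\item[(a)] $\Fs_P$ contains a regular element of $\Fl_P$.
\item[(b)] $\Fs_P$ lies in no proper parabolic subalgebra of $\Fl_P$.
\item[(c)] If $\GL(E)$ is a direct factor of $L_P$ with $\dim E\ge2$, there are no subspaces $E_1,E_2\subset E$ with $\Fs_PE_2\subset E_1$ and $\dim E_1<\dim E_2$.
\end{enumerate}
\end{defn}

When $I(f)$ is unfolded, only the $\gamma\in G(k)$ with $\gamma Q\gamma^{-1}$ relevant can contribute. The genericity of $\xi_L$ forces (a), and the cuspidality of $f$ forces (b) and (c). The next proposition then leaves only the double coset $H(k)Q(k)$, which contributes $J(\CF_\chi(f))$.

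\begin{prop}\label{main prop}
For every model in Table \ref{table}, every relevant $P$ is $H(k)$-conjugate to $Q$.
\end{prop}

\begin{rmk}
Condition (a) alone suffices in Models 2, 3, 5--8, 10, 16--20, 22--27, and in Model 4 when $r=0$ (see Section 3.1 and Remarks \ref{Siegel} and \ref{model 10}). For these models the identity therefore holds for all Schwartz functions. The corresponding list in \cite[Remark 1.5]{W} omits Models 2, 16, 19 and 22. It includes Model 9, for which we do use cuspidality; Remark \ref{Siegel} explains why.
\end{rmk}

\begin{rmk}
The existence of $\chi$ can depend on $Q$, and this is why we treat every $Q$. In Model 1 with $Q$ of type $(1^j,2a,1^{2r-j})$, the character $\delta_{H_Q}$ restricts to $(g_1,g_2)\mapsto|\det g_2|^{2r-2j}$ on $\GL_a\times\GL_a$. It extends to $L$ only when $j=r$, whereas the orbit computation in \cite{W} is made for $j=0$. When there is no extension, our proof gives the same identity with $\CF_1(f)$ as the transfer and with the $H_L$-period twisted by $\delta_{H_Q}^{-1}$; see \eqref{main term}.
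\end{rmk}

\subsection{The relation with earlier proofs}

The theorem, the transfer $\CF_\chi$, the unfolding and the evaluation of the main term are Wan's, building on the papers cited above. So is the use of cuspidality against stabilizers that contain a unipotent radical, which is (b) in dual form. Condition (a) comes from the moment map argument of Sakellaridis in the appendix to \cite{P}; see also \cite{GS}. We need only its elementary first step. Behind (c) is the classical fact, familiar from the theory of Godement and Jacquet \cite{GJ}, that the Fourier transform of a cusp form on $\GL_n$ vanishes on singular matrices. The passage to a $\theta$-stable Levi subgroup in Section 3.2 is the usual one for symmetric spaces, as in \cite{LR}.

The simplification is Proposition \ref{main prop}, which takes the place of \cite[Proposition 1.4]{W}. The argument there parametrizes the double cosets, computes their stabilizers, and identifies each Levi quotient as non-tempered or parabolically induced. For Models 10--13 it relies on the orbit computations of \cite{J} and \cite{PWZ}. We use none of this, and no structure theory of spherical varieties. A dimension count handles eighteen models, a cyclic vector handles four, and an eigenvalue argument handles the five octonionic ones. Condition (c) also disposes of certain orbits in Model 15 that fall under neither alternative of \cite[Proposition 1.4(2)]{W}; see Remark \ref{model 15}.

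\subsection{Organization of the paper}
Section 2 deduces Theorem \ref{main theorem} from Proposition \ref{main prop}. Section 3 proves the proposition.

\section{The proof of the main theorem}

We begin with two local lemmas. Let $F=k_v$ with $v$ finite. In \cite{W}, a function in $C_c^\infty(G(F))$ is called $L$-supercuspidal when it is a linear combination of functions $\phi$ of the following kind. The function $\phi$ is supported on $KL(F)$ for a compact open subgroup $K$, and $\phi(\kappa l)=\phi_L(l)$ for a supercuspidal matrix coefficient $\phi_L$ of $L(F)$.

\begin{lem}\label{test functions}
Every $L$-supercuspidal function is $L$-cuspidal.
\end{lem}

\begin{proof}
Up to a constant, $\phi(g)=\int_{L(F)}1_K(gl^{-1})\phi_L(l)\,dl$. If $U'$ is the unipotent radical of a proper parabolic subgroup of $L$, then, up to the same constant,
$$\int_{U'(F)}\phi^U(gu')\,du'=\int_{L(F)}(1_K)^U(gl^{-1})\,\delta_Q(l)^{-1}\int_{U'(F)}\phi_L(lu')\,du'\,dl=0.$$
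The integrals converge absolutely, because $l\mapsto(1_K)^U(gl^{-1})$ has compact support and $\phi_L$ has compact support modulo the center.
\end{proof}

\begin{lem}\label{Fourier}
Let $E$ be an $F$-vector space of dimension at least $2$, and let $\phi$ be a cusp form on $\GL(E)$, extended by zero to $\End(E)$. If $\Fa\subset\End(E)$ is a subspace and $\Fa^\perp$ contains no invertible element, then $\int_\Fa\phi(1+x)\,dx=0$.
\end{lem}

\begin{proof}
Let $\psi$ be a nontrivial character of $F$, and put $\hat\phi(\zeta)=\int_{\End(E)}\phi(x)\psi(\tr(x\zeta))\,dx$. Suppose that the image of $\zeta$ lies in a hyperplane, and let $U'$ be the unipotent radical of the stabilizer of that hyperplane. Then $u\zeta=\zeta$ for $u\in U'$, so integrating first over the cosets $xU'$ gives $\hat\phi(\zeta)=0$. By Fourier inversion,
$$\int_\Fa\phi(1+x)\,dx=\int_{\Fa^\perp}\hat\phi(\zeta)\psi(-\tr\,\zeta)\,d\zeta=0.\qedhere$$
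\end{proof}

Now let $f$ be a Schwartz function on $G(\BA)$, and put $\Phi(g)=\int_{H(\BA)}f(hg)\,dh$. The same integral of $|f|$ is rapidly decreasing with respect to a height on the affine variety $H\back G$, and $[N]$ is compact. So the sums and integrals below converge absolutely. Write $H_\gamma=\gamma^{-1}H\gamma$, $N_\gamma=N\cap H_\gamma$ and $U_\gamma=U\cap H_\gamma$. Then
\begin{equation}\label{unfolding}
I(f)=\int_{[N]}\sum_{\gamma\in H(k)\back G(k)}\Phi(\gamma n)\xi_L(n)\,dn=\sum_{\gamma\in H(k)\back G(k)/N(k)}I_\gamma(f),
\end{equation}
where
$$I_\gamma(f)=\int_{N_\gamma(k)\back N(\BA)}\Phi(\gamma n)\xi_L(n)\,dn.$$

\begin{prop}\label{vanishing}
If $I_\gamma(f)\ne0$, then $P=\gamma Q\gamma^{-1}$ satisfies {\rm(a)}. If in addition $f$ is locally $L$-cuspidal, then $P$ is relevant.
\end{prop}

\begin{proof}
Let $L_\gamma\cong(H_\gamma\cap Q)/U_\gamma$ be the image of $H_\gamma\cap Q$ in $L$. Conjugation by $\gamma$ identifies $L_P$ with $L$. By \eqref{duality}, it identifies $\Fs_P$ with $\Fs=\Fl_\gamma^\perp\subset\Fl$.

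Write $\xi_L(\exp X)=\psi(\pair{\eta,X})$, where $\psi$ is a nontrivial character of $k\back\BA$ and $\eta\in\Fl$ is a sum of nonzero root vectors, one for each negative simple root. The function $n\mapsto\Phi(\gamma n)$ is left $N_\gamma(\BA)$-invariant, so $I_\gamma(f)\neq0$ forces $\xi_L$ to be trivial on $N_\gamma(\BA)$. Since $N_\gamma$ maps onto $N_L\cap L_\gamma$, this means that
$$\eta\in(\Fn_L\cap\Fl_\gamma)^\perp=\Fb_L+\Fs,$$
where $\Fb_L$ is the Borel subalgebra containing $\Fn_L$. So $\Fs$ meets $\eta+\Fb_L$. Every element of $\eta+\Fb_L$ is regular \cite{K}, and (a) follows.

Next suppose that (b) or (c) fails, and that $f=f_v\otimes f^v$ with $f_v$ $L$-cuspidal. We show that $I_\gamma(f)=0$. The integral $I_\gamma(f)$ has $\int_{U_\gamma(\BA)\back U(\BA)}\Phi(\gamma un)\,du$ as an inner integral, with $n\in N_L(\BA)$. The factor of this inner integral at $v$ is
\begin{equation}\label{local integral}
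\int_{H_\gamma(F)/U_\gamma(F)}f_v^U(\gamma hn)\,dh.
\end{equation}
Let $R$ be an algebraic subgroup of $L_\gamma$. Since $U_\gamma$ is unipotent, the points of $R(F)$ lift to $(H_\gamma\cap Q)(F)$. So $R(F)$ acts freely and properly on the right of $H_\gamma(F)/U_\gamma(F)$, and it scales the measure by the absolute value of an algebraic character. We integrate over its orbits first. Each function $l\mapsto f_v^U(\gamma hln)$ is a cusp form, so \eqref{local integral} vanishes once we find an $R$ with
\begin{equation}\label{R integral}
\int_{R(F)}\phi(x)|\mu(x)|\,dx=0
\end{equation}
for all cusp forms $\phi$ on $L(F)$ and all algebraic characters $\mu$ of $R$. Here $dx$ is a left Haar measure.

If (b) fails, then $\Fl_\gamma=\Fs^\perp$ contains the nilradical of a proper parabolic subalgebra. Take $R$ to be the corresponding unipotent radical. Then $\mu=1$, and \eqref{R integral} holds by the definition of a cusp form.

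If (c) fails, put $\Fa=\Hom(E/E_1,E_2)\subset\End(E)$. Its orthogonal complement in $\End(E)$ is $\{\zeta:\zeta E_2\subset E_1\}$, which has no invertible element and contains the projection of $\Fs$. In particular $\Fa\subset\Fl_\gamma$. So $L_\gamma$ contains the connected group $R=(1+\Fa)\cap\GL(E)$, whose Lie algebra is $\Fa$. This group is an extension of $\GL((E_1+E_2)/E_1)$ by a unipotent group, so all its algebraic characters are powers of $\det$. Hence $|\mu(x)|\,dx$ is the additive measure of $1+\Fa(F)$ times a power of $|\det|$. The product of $\phi$ with this power is a cusp form on $\GL(E\otimes F)$, so Lemma \ref{Fourier} gives \eqref{R integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Propositions \ref{vanishing} and \ref{main prop}, we may restrict the sums in \eqref{unfolding} to $\gamma\in H(k)Q(k)$. Since $H(k)\back H(k)Q(k)=H_Q(k)\back Q(k)$, we obtain
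$$I(f)=\int_{[N_L]}\sum_{\gamma\in H_L(k)\back L(k)}\int_{U_H(\BA)\back U(\BA)}\int_{H(\BA)}f(hu\gamma n)\,\xi_L(n)\,dh\,du\,dn.$$
Write $h=\kappa lu'$ by the Iwasawa decomposition and combine $u'$ with $u$. Then move $u$ past $\gamma n$, which is allowed because $\delta_Q(\gamma n)=1$. This gives
\begin{equation}\label{main term}
I(f)=\int_{[N_L]}\sum_{\gamma\in H_L(k)\back L(k)}\int_{H_L(\BA)}\CF_1(f)(l\gamma n)\,\delta_{H_Q}(l)\,\xi_L(n)\,dl\,dn.
\end{equation}
As $\delta_{H_Q}(l)=\chi(l\gamma n)$, the right side is $J(\CF_\chi(f))$.
\end{proof}

\section{The proof of Proposition \ref{main prop}}

Let $P$ be relevant and put $\Fm=\Fh^\perp\cap\Fp$, so that $\Fs_P$ is the image of $\Fm$. We use the standard description of regular elements in the classical Lie algebras.
\begin{itemize}
\item[($*$)] Over $\bar k$, a regular element of $\mathfrak{gl}(E)$, $\mathfrak{sp}(E)$ or $\mathfrak{so}(E)$ has one Jordan block for each of its eigenvalues. The only exception is the eigenvalue $0$ in the even orthogonal case, which has one further block, of size $1$.
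\end{itemize}

\subsection{Models 1, 2, 5--7 and 15--27}

Here $G$ is a product of classical groups. Consider a factor $G(V)=\GL(V)$, $\Sp(V)$ or $\SO(V)$ that is not contained in $L$. There is a decomposition $V=V_1\oplus V_2$, orthogonal if $V$ carries a form, such that $G(V_2)\subset H$. The corresponding factor of $L$ is $G(V_1\oplus V_2')\times A$, where $V_2=V_2'\oplus V_2''$ and $A$ is a split maximal torus of $G(V_2'')$. Put $d=\dim V_1$ and $e=\dim(V_1\oplus V_2')$. All we need from Table \ref{table} is the following.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G(V)$ & $\GL$ & $\GL$ & $\Sp$ & $\SO$ & $\SO$\\
\hline
$e-2d$ & $0$ & $1$ & $0$ & $1$ & $2$\\
\hline
Models & 1, 15, 21 & 2, 16, 22 & 5, 17--27 & 6 & 7\\
\hline
\end{tabular}
\end{center}
It suffices to show that $P\cap G(V)$ and $Q\cap G(V)$ are conjugate under $G(V_2)(k)$.

The group $P\cap G(V)$ is the stabilizer of a flag with one step $E=W'/W$ of dimension $e$ and all other steps of dimension one. If $V$ carries a form, the flag is self-dual and $W'=W^\perp$. Let $E_i$ be the image of $V_i\cap W'$ in $E$. Every $\zeta\in\Fh^\perp$ is orthogonal to the Lie algebra of $G(V_2)$, so $\zeta V_2\subset V_1$. Therefore
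$$\Fs_PE_2\subset E_1.$$
We have $\dim E_1\le d$, with strict inequality unless $V_1\subset W'$. Since $E/E_2$ embeds in $V/(W+V_2)$, we also have $\dim E_2\ge e-d$, with strict inequality unless $W\subset V_2$.

Suppose that one of these two inclusions fails. Then $\dim E_2-\dim E_1\ge e-2d+1$. If $V$ carries a form, the two inclusions are equivalent, so both fail and the bound improves to $e-2d+2$. In the first column of the table above this contradicts (c). In the other columns, every element of $\Fs_P$ has a kernel on $E$ of dimension at least $2$, and at least $3$ in the orthogonal cases. This contradicts (a), by ($*$).

Thus $W\subset V_2$ and $V_1\subset W'$, as is the case for the flag of $Q$. Such a flag is determined by its intersection with $V_2$, which is a flag of a fixed type. The group $G(V_2)(k)$ acts transitively on these flags. When there is a form this is Witt's theorem, and in the orthogonal case the determinant can be adjusted because $\dim V_2-2\dim W=e-d>0$. This proves the proposition for these eighteen models.

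\begin{rmk}\label{model 15}
Condition (c) cannot be omitted. In Model 15 with $n=2$, let $V_1=\pair{a_1,a_2}$ and $V_2=\pair{b_1,\dots,b_4}$. Let $P$ be the stabilizer of $E=\pair{b_1,b_2,a_1,a_2+b_3}$ and of $E+ka_2$. The image of $H\cap P$ in $\GL_4\times\GL_2$ consists of the pairs
$$\left(\begin{pmatrix}C&0&z\\0&\alpha&y\\0&0&\beta\end{pmatrix},\ \begin{pmatrix}\alpha&y\\0&\beta\end{pmatrix}\right),\qquad C\in\GL_2.$$
It meets $\GL_2$ trivially, and it meets $\GL_4$ inside a copy of $\GL_3$. So it contains no unipotent radical of a proper parabolic subgroup, and (b) holds. Moreover $\Fs_P$ contains the regular nilpotent element given by $b_2\mapsto a_1\mapsto a_2+b_3\mapsto b_1\mapsto0$ on the first factor and by $a_1\mapsto-a_2\mapsto0$ on the second. So (a) holds, and a generic character of a maximal unipotent subgroup of $L_P$ is trivial on its intersection with the image of $H\cap P$. By \cite[Theorem 3]{P}, the existence of such a character makes the Levi quotient of this orbit tempered. The orbit is therefore not covered by \cite[Proposition 1.4(2)]{W}.
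\end{rmk}

\subsection{Models 3, 4, 8 and 9}

These models rest on the following classical fact.

\begin{lem}\label{cyclic}
Let $\zeta\in\End(V)$ be self-adjoint for an alternating form $\omega$. If $\zeta$ preserves a subspace $E$ and is regular in $\mathfrak{gl}(E)$, then $\omega$ vanishes on $E$.
\end{lem}

\begin{proof}
The space $E$ is spanned by the vectors $\zeta^iv$ for some $v$. The number $\omega(\zeta^iv,\zeta^jv)=\omega(\zeta^{i+j}v,v)$ is both symmetric and skew in $(i,j)$, so it is zero.
\end{proof}

In Model 3, $L$ is the stabilizer of two complementary Lagrangians, and $\Fh^\perp$ consists of the self-adjoint operators. The group $P$ is the stabilizer of a subspace of dimension $n$, which is Lagrangian by (a) and the lemma. Since $\Sp_{2n}(k)$ acts transitively on Lagrangians, $P$ is $H(k)$-conjugate to $Q$.

In Models 4, 8 and 9, $G$ preserves a form $(\ ,\ )$ on $V$, and $H$ is the centralizer of an involution $\theta$ of $V$. Its eigenspaces $V^\pm$ are mutually orthogonal with $\dim V^+=2m$ in Model 4, and they are maximal isotropic in Models 8 and 9. In all three models the form $\omega(v,w)=(\theta v,w)$ is alternating. The elements of $\Fh^\perp$ anticommute with $\theta$, so they are self-adjoint for $\omega$. The group $L$ is the stabilizer of a decomposition into dual pairs of isotropic subspaces
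$$V=(E\oplus E^*)\oplus\bigoplus_i(\ell_i\oplus\ell_i^*).$$
Here the $\ell_i$ are lines, all summands are $\theta$-stable, and the two eigenspaces of $\theta$ in $E$ have the same dimension.

Since $\theta\zeta\theta=-\zeta$ on $\Fh^\perp$, the space $\Fm$ lies in the Lie algebra of $P\cap\theta P\theta$. The image of this group in $L_P$ is a parabolic subgroup \cite[4.4]{BT}, so by (b) it is all of $L_P$. Hence the Levi subgroups of $P\cap\theta P\theta$ are Levi subgroups of $P$. In characteristic zero an involution of an algebraic group preserves some Levi $k$-subgroup \cite{M}. So there is a $g\in G(k)$ such that $P=gQg^{-1}$ and $\theta$ normalizes $L'=gLg^{-1}$. The projection from $P\cap\theta P\theta$ to $L'$ commutes with conjugation by $\theta$. By (a), therefore, the Lie algebra of $L'$ contains a regular element $\zeta$ that anticommutes with $\theta$.

The $L'$-modules $gE$, $gE^*$, $g\ell_i$, $g\ell_i^*$ are irreducible and pairwise non-isomorphic, so $\theta$ permutes them. Lemma \ref{cyclic} shows that $\theta gE$ is orthogonal to $gE$, so it is not $gE^*$. As $\dim E\ge2$, we get $\theta gE=gE$, and then $\theta gE^*=gE^*$. The operator $\zeta$ maps each eigenspace of $\theta$ in $gE$ to the other, and its kernel on $gE$ has dimension at most one. Since $\dim E$ is even, the two eigenspaces have the same dimension.

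It remains to consider the lines. In Model 4, a dimension count now gives $V^+\subset gE\oplus gE^*$. So $\theta=-1$ on all the $g\ell_i$ and $g\ell_i^*$, just as on the $\ell_i$ and $\ell_i^*$. In Model 8 there are no lines. In Model 9, the eigenspaces of $\theta$ in the hyperbolic plane $g\ell_1\oplus g\ell_1^*$ are isotropic, so they are $g\ell_1$ and $g\ell_1^*$. The sign of $\theta$ on $g\ell_1$ is its sign on $\ell_1$, because the parity of $\dim(V^+\cap g(E\oplus\ell_1))$ does not depend on $g\in\SO(V)$.

Thus $g^{-1}\theta g$ and $\theta$ both preserve every summand, and they have the same eigenvalue multiplicities on $E$ and on each $\ell_i$. Their actions on the starred summands are determined by duality. So $l^{-1}g^{-1}\theta gl=\theta$ for some $l\in L(k)$. Then $gl$ lies in $H(k)$ and conjugates $Q$ to $P$. This proves the proposition for these four models.

\begin{rmk}\label{Siegel}
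In Model 8, and in Model 4 with $r=0$, the group $P$ is the stabilizer of a maximal isotropic subspace $E'$. Condition (a) and Lemma \ref{cyclic} already give $\theta E'\subset E'^\perp=E'$. So $\theta P\theta=P$, and (b) is not needed.

In Model 9, condition (a) is not enough. Take $n=1$ and dual bases $e_i$, $e_i^*$ of $V^\pm$. The element of $\Fh^\perp$ that sends $e_3^*$ to $e_1$, sends $e_1^*$ to $-e_3$ and kills the other basis vectors is regular on the isotropic plane $\pair{e_1,e_2+e_3^*}$. This plane is not $\theta$-stable.
\end{rmk}

\subsection{Models 10--14}

In Model 13 we replace $(G,H)$ by $(\SO_{10},\Spin_7)$. Modulo scalars this can only enlarge $\Fs_P$, so it preserves (a) and (b), the two conditions that we will use.

Let $\BO$ be the split octonion algebra and let $\BO_0=1^\perp$. We recall the standard description of $\Spin_7$ and $G_2$; see for example \cite{H}. For $a\in\BO_0$, the left multiplication $m_a$ is skew, and its square is the scalar $a^2\in k$. The commutators $[m_a,m_b]$ span $\mathfrak{spin}_7$, and
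$$\mathfrak{so}(\BO)=\mathfrak{spin}_7\oplus\{m_a:a\in\BO_0\},\qquad \Fg_2=\mathfrak{spin}_7\cap\mathfrak{so}(\BO_0),$$
where the sum is orthogonal. The defining representation $V$ of $G$ is $\BO_0$ in Models 10 and 12, and $\BO$ in Model 11. In Models 13 and 14 it is $\BO\oplus V_1$ with $\dim V_1\le2$.

Let $\lambda$ be the coroot of a long root of $H$. Its nonzero weights on $V$ are $1,1,-1,-1$. The group $L$ is the centralizer of $\lambda$. After replacing $\lambda$ by its inverse if necessary, $Q$ is the stabilizer of the plane of weight $1$. So $P$ is the stabilizer of an isotropic plane $W$. Put $E=W^\perp/W$. Then $\Fl_P=\mathfrak{gl}(W)\oplus\mathfrak{so}(E)$, except in Model 12, where $\Fl_P=\mathfrak{gl}(W)$ and $\dim E=3$.

\begin{lem}\label{eigenspace}
There is a quadratic form $c$ on $\Fh^\perp$, defined over $k$, such that for every $\zeta\in\Fh^\perp$ the kernel of $\zeta^2-c(\zeta)$ on $V$ has dimension at least $4$.
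\end{lem}

\begin{proof}
We first exclude Model 12, and claim that $\zeta$ agrees with some $m_a$ on a subspace $S\subset\BO\cap V$ of codimension at most $2$ in $\BO$. In Models 13 and 14, the block $\BO\to\BO$ of $\zeta$ is some $m_a$, and we let $S$ be the kernel of the block $\BO\to V_1$. In Models 10 and 11, the orthogonal complement of $\Fg_2$ in $\mathfrak{so}(\BO)$ is the direct sum of the complements of $\mathfrak{spin}_7$ and $\mathfrak{so}(\BO_0)$. So
$$\zeta x=ax+(x,1)b-(x,b)1$$
with unique $a,b\in\BO_0$, and we take $S=\{1,b\}^\perp$. In each case $a$ depends linearly on $\zeta$. Put $c(\zeta)=a^2$. Then $\zeta^2=c(\zeta)$ on $\{x\in S:ax\in S\}$, which has dimension at least $4$.

In Model 12, $\Fh^\perp$ is the sum of the short root spaces, that is, the standard representation of $\SL_3$ plus its dual. Over $\bar k$, a generic pair of a vector and a covector is $\SL_3$-conjugate into $\Fg_\alpha\oplus\Fg_{-\alpha}$ for a short root $\alpha$. The $\mathfrak{sl}_2$ of $\alpha$ acts on $V$ with irreducible summands of dimensions $3,2,2$. So a generic $\zeta$ is semisimple with eigenvalues $0,\pm2t,\pm t,\pm t$. Take $c(\zeta)=\tr(\zeta^2)/12=t^2$. The bound extends to all $\zeta$ by semicontinuity.
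\end{proof}

\begin{lem}\label{trace}
Every $\zeta\in\Fm$ has trace zero on $W$.
\end{lem}

\begin{proof}
Let $x,y$ be the eigenvalues of $\zeta$ on $W$. Its eigenvalues on $V/W^\perp$ are $-x,-y$. If the image of $\zeta$ in $\Fl_P$ is regular, the kernel of $\zeta^2-c(\zeta)$ on $E$ has dimension at most $3$. This follows from ($*$), and it is trivial in Model 12. Lemma \ref{eigenspace} then forces $c(\zeta)\in\{x^2,y^2\}$. By (a), such $\zeta$ are Zariski dense in $\Fm$. So we have an identity of polynomial functions on $\Fm$,
$$(x+y)^2\,(x-y)^2=(x^2+y^2-2c)^2.$$

Suppose that the linear form $x+y$ is not zero. Then the discriminant $(x-y)^2$ is the square of a rational function over $k$, and hence of a $k$-linear form $\ell$ on $\Fm$. Write $\zeta_0\in\mathfrak{sl}(W)$ for the traceless part of $\zeta|_W$, so that $2\tr(\zeta_0\zeta_0')=\ell(\zeta)\ell(\zeta')$ for $\zeta,\zeta'\in\Fm$. If $\zeta_0\ne0$ for some $\zeta\in\ker\ell$, then $\zeta_0$ is nilpotent, and every $\zeta_0'$ lies in the Borel subalgebra $\zeta_0^\perp$. Otherwise the $\zeta_0'$ span at most a line, and their eigenvalues $\pm\ell(\zeta')/2$ lie in $k$. In both cases $\Fm$ preserves a line in $W$, which contradicts (b).
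\end{proof}

Lemma \ref{trace} says that $\Fs_P$ is orthogonal to the central element of $\Fl_P$ that acts by $1,0,-1$ on $W$, $E$, $V/W^\perp$. By \eqref{duality}, this element lifts to some $Y\in\Fh\cap\Fp$. Then $Y$ is diagonalizable, and $W$ is its eigenspace for the eigenvalue $1$. So $Y$ is the derivative of a cocharacter $\lambda'$ of $H$, defined over $k$, which defines $P$ and has the same weights on $V$ as $\lambda$.

Conjugate $\lambda'$ by $H(k)$ to a dominant cocharacter $(n_1,n_2,n_3)$ of a split maximal torus. If $H$ is $\SL_3$ or $G_2$, its weights are the $\pm n_i$ and zeros, where $\sum n_i=0$. So it is $(1,0,-1)$, up to order. If $H$ is $\Spin_7$, its weights are the $(\pm n_1\pm n_2\pm n_3)/2$ and zeros, where $n_1\ge n_2\ge n_3\ge0$. So it is $(1,1,0)$. In both cases it is the coroot of a long root. Hence $\lambda'$ is $H(k)$-conjugate to $\lambda$, and $P$ is $H(k)$-conjugate to $Q$. Proposition \ref{main prop}, and with it Theorem \ref{main theorem}, is now proved for all 27 models.

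\begin{rmk}\label{model 10}
In Model 10, Lemma \ref{trace} needs only (a). Here $\zeta1=0$, so $b$ is a multiple of $a$ in the proof of Lemma \ref{eigenspace}. It follows that $\zeta$ has characteristic polynomial $T(T^2-c(\zeta))^3$ and is semisimple when $c(\zeta)\ne0$. If $c(\zeta)=0$, then $x=y=0$. If $c(\zeta)\ne0$, then $x$ and $y$ are nonzero because the eigenvalue $0$ is simple. When $\zeta$ is regular on $W$ they are also distinct, so $x+y=0$. By (a) and density, $x+y=0$ on all of $\Fm$.
\end{rmk}

\end{document}
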